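\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cov}{\mathbb{C}\mathrm{ov}}

\begin{document}
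\title{On a short proof of the existence of moments of integrals with respect to
Markov additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Behme, Di Tella and Sideris that stopped
stochastic integrals with respect to a Markov additive process have finite
$\kappa$'th moments, $\kappa\geq1$. It uses the strong Markov property and the
Burkholder-Davis-Gundy inequality. It needs no description of the jumps of the
process and treats all $\kappa\geq1$ at once.\\
The resulting estimate also leads quickly to the moments of Markov modulated
generalized Ornstein-Uhlenbeck processes and of their stationary distributions.
\end{abstract}

\section{Introduction}

Let $(X,J)$ be a Markov additive process (MAP) whose modulator $J$ has finitely
many states, and let $H$ be adapted and c\`adl\`ag. We are concerned with the
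stochastic integral
\begin{equation}\label{eq:int}
 \int_{(0,t]}H_{s-}\,\rmd X_s,\qquad 0\leq t\leq\tau,
\end{equation}
up to a stopping time $\tau$. Integrals of this type govern the \emph{Markov
modulated generalized Ornstein-Uhlenbeck (MMGOU) process} of \cite{BS},
\begin{equation}\label{eq:V}
 V_t=\ee^{-\xi_t}\Big(V_0+\int_{(0,t]}\ee^{\xi_{s-}}\rmd\eta_s\Big),\qquad t\geq0,
\end{equation}
where $((\xi,\eta),J)$ is a bivariate MAP. Indeed, by \cite[Prop.~2.7]{BS}, $V$ is
the unique solution of
\begin{equation}\label{eq:SDE}
 \rmd V_t=V_{t-}\,\rmd U_t+\rmd L_t
\end{equation}
for a MAP $((U,L),J)$ satisfying $\Delta U=\ee^{-\Delta\xi}-1$ and
$\Delta L=\ee^{-\Delta\xi}\Delta\eta$.

For a L\'evy process $X$ and deterministic $\tau$, the moments of \eqref{eq:int}
were bounded in \cite[Lem.~6.1]{B11}. The general result is due to Behme, Di Tella
and Sideris \cite[Thm.~3.5]{BDS}: if $X_1$ has a finite $\kappa$'th moment, then
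so does the supremum of \eqref{eq:int}, under natural conditions on $H$ and $\tau$.
It is the basis of their moment formulas for MMGOU processes, and it has since
been used in the study of tails, see \cite{AB}. The proof in \cite{BDS}, the only
one we know of, splits $X$ into L\'evy components and jumps at regime switches
and transfers the moment condition to each of them. It then applies the
L\'evy-It\^o decomposition to the former and computes the compensator of the
latter. The jump integrals are estimated by Novikov's inequalities for
compensated random measures \cite{Nov,MR}, whose form depends on whether
$\kappa<2$ or $\kappa\geq2$.

In this paper we show that these steps can all be omitted. We cut $[0,\tau]$
whenever a fixed amount of time has passed or the running maximum of $|H|$ has
doubled. On each piece the integrand has a bound which is known at the start of
the piece, so that the strong Markov property and the Burkholder-Davis-Gundy (BDG)
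inequality apply directly. The bounds add up by telescoping. This gives the
theorem in full, together with an explicit inequality (Theorem~\ref{thm:main}).

The individual devices are classical. Stopping at geometrically growing levels
comes from the atomic decomposition of martingales \cite{Herz,BM}. The maximal
estimate in Lemma~\ref{lem:mart} is Ottaviani's argument, and martingales obtained
by centering a MAP are standard, cf.\ \cite[Ch.~XI]{Asm}. Lemma~\ref{lem:sum} is a
variant of the inequalities for adapted sums in \cite{Bur,Hit}, and its proof is a
discrete form of an absorption argument used for Novikov's inequalities, see
\cite[Sec.~3.1]{MR}. Our contribution is to combine them so that the structure of
the jumps of $X$ plays no role.

Section~\ref{S2} fixes notation. The theorem is proved in Section~\ref{S3a}, and
the mean of \eqref{eq:int} is computed in Section~\ref{S3b}. In Section~\ref{S4} we
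recover the moment formulas of \cite{BDS} for the MMGOU process. For the
stationary moments we need fewer assumptions, and neither time reversal nor return
times. The lemmas of Section~\ref{S3} are proved in Section~\ref{S5}. No result of
\cite{BDS} is used.

\section{Markov additive processes}\label{S2}

We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq0},\PP)$ under
the usual conditions. Let $J$ be an irreducible Markov chain on a finite set $S$
with intensity matrix $\bQ=(q_{ij})$ and stationary law $\bpi$. As in \cite{BDS},
$\PP(J_0=j)>0$ for all $j$, and we put $\PP_j=\PP(\cdot\,|J_0=j)$ and
$\PP_\pi=\sum_j\pi_j\PP_j$. An adapted c\`adl\`ag process $(X,J)$ with $X_0=0$ is a
\emph{MAP} if
\begin{equation}\label{eq:MAP}
 \text{given }\cF_\sigma,\quad (X_{\sigma+t}-X_\sigma,J_{\sigma+t})_{t\geq0}
 \quad\text{has the law of $(X,J)$ under }\PP_{J_\sigma}
\end{equation}
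for every deterministic $\sigma$. Since $S$ is finite, the usual approximation from
above extends \eqref{eq:MAP} to all finite stopping times. The initial law of $J$
is irrelevant in our estimates, so they hold equally under $\PP$, $\PP_j$ and
$\PP_\pi$.

We write $\|\cdot\|_\kappa$ for the $L^\kappa$-norm,
$K\cdot Y=\int_{(0,\cdot]}K_s\,\rmd Y_s$, $Y^*_t=\sup_{s\leq t}|Y_s|$ and
$Y^*_{t-}=\sup_{s<t}|Y_s|$, with $Y^*_{0-}=0$. The BDG inequality
\cite[Thm.~26.12]{Kal} states that for $\kappa\geq1$ the norms
$\|N^*_\infty\|_\kappa$ and $\|[N,N]_\infty^{1/2}\|_\kappa$ are equivalent on local
martingales $N$ starting at $0$. Hence there is $C_\kappa<\infty$ such that for any
two of them
\begin{equation}\label{eq:BDG}
 [N,N]_\infty\leq[\widetilde N,\widetilde N]_\infty\quad\Longrightarrow\quad
 \|N^*_\infty\|_\kappa\leq C_\kappa\|\widetilde N^*_\infty\|_\kappa .
\end{equation}
Section~\ref{S3a} requires only \eqref{eq:MAP} and \eqref{eq:BDG}. The following
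facts from \cite[Sec.~XI.2]{Asm} serve to express the later formulas through the
characteristics.

\subsection{The components}

Given $J$, the process $X$ moves like a L\'evy process $X^{(j)}$ while $J$ is in
state $j$, and it makes an additional jump distributed as some $Z^{ij}$ when $J$
switches from $i$ to $j$, all these pieces being independent. Conversely, every
process built in this way is a MAP. In particular, brackets and sums of products
of jumps of a bivariate MAP are again MAPs with the same modulator. We set
$Z^{ij}=0$ if $i=j$ or $q_{ij}=0$, and call $X_1^{(j)}$ and $Z^{ij}$ the
\emph{components} of $X$. Further, $\bL_t=(\ind_{\{J_t=j\}})_{j\in S}$, and $\bone$
is the column vector of ones.

\subsection{The expectation matrix and the matrix exponent}

Whenever the expectations involved are finite, define the matrices $\beps[X]$ and
$\bPsi_X(w)$ by
\[
 \beps[X]_{ij}=\ind_{\{i=j\}}\EE[X_1^{(j)}]+q_{ji}\EE[Z^{ji}],\qquad
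 \bPsi_X(w)_{ij}=\ind_{\{i=j\}}\log\EE[\ee^{wX_1^{(j)}}]+q_{ji}\EE[\ee^{wZ^{ji}}].
\]
By \cite[Prop.~XI.2.2]{Asm},
\begin{equation}\label{eq:Psi}
 \EE_j\big[\ee^{wX_t}\ind_{\{J_t=i\}}\big]=\big(\ee^{t\bPsi_X(w)}\big)_{ij}.
\end{equation}
The largest real part of an eigenvalue of $\bPsi_X(w)$ is denoted by
$\lambda^X_{\max}(w)$.

\section{Moments of integrals with respect to MAPs}\label{S3}

\subsection{Existence of moments}\label{S3a}

Fix $\kappa\geq1$ and a MAP $(X,J)$ on $\RR\times S$ with
$\EE_\pi[|X_1|^\kappa]<\infty$. As all $\pi_j$ are positive, this means that
$\EE_j[|X_1|^\kappa]<\infty$ for every $j$. The hypothesis on the integrand in
\cite{BDS} is the following.

\begin{ass}\label{ass}
Either $\tau$ is bounded and $H^*_\tau\in L^\kappa$, or $\tau$ has moments of all
orders and $H^*_\tau\in L^{\kappa+\varepsilon}$ for some $\varepsilon>0$.
\end{ass}

The last assertion of our main result is \cite[Thm.~3.5]{BDS}.

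\begin{theorem}\label{thm:main}
There are finite constants $c(h)$, $h>0$, with $c(h)\to0$ as $h\downarrow0$, such
that for every adapted c\`adl\`ag process $H$ and every stopping time
$\tau\in L^\kappa$
\begin{equation}\label{eq:main}
 \big\|(H_-\cdot X)^*_\tau\big\|_\kappa\leq
 \kappa2^\kappa c(h)\,\big\|(2+\tau/h)\,H^*_{\tau-}\big\|_\kappa .
\end{equation}
In particular, under Assumption~\ref{ass},
\[
 \EE_j\bigg[\sup_{0\leq t\leq\tau}\Big|\int_{(0,t]}H_{s-}\,\rmd X_s\Big|^\kappa\bigg]
 <\infty\qquad\text{for all }j\in S.
\]
\end{theorem}

We prepare the proof with three lemmas, which are verified in Section~\ref{S5}.
The first one centers $X$.

\begin{lem}\label{lem:mart}
We have $\EE_j[(X^*_t)^\kappa]<\infty$ for all $j$ and $t$. Moreover, the
\emph{drift} $b(j):=\lim_{t\downarrow0}\EE_j[X_t]/t$ exists, and
$M_t:=X_t-\int_0^tb(J_s)\,\rmd s$ is a martingale.
\end{lem}

We can now define
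\[
 c(h):=C_\kappa\max_{j}\EE_j[(M^*_h)^\kappa]^{1/\kappa}+h\max_j|b(j)|.
\]
This is finite, and it tends to $0$ as $h\downarrow0$ by right-continuity and
dominated convergence. The second lemma deals with a single piece of the integral.

\begin{lem}\label{lem:piece}
Let $\sigma$ be a finite stopping time, let $\gamma\geq0$ be finite and
$\cF_\sigma$-measurable, and let $K$ be predictable with
$|K|\leq\gamma\ind_{(\sigma,\sigma+h]}$. Then
$\EE[((K\cdot X)^*_\infty)^\kappa\,|\,\cF_\sigma]\leq(c(h)\gamma)^\kappa$.
\end{lem}

The third lemma allows us to add the pieces.

\begin{lem}\label{lem:sum}
Let $(\cG_n)_{n\geq0}$ be a filtration. For $n\geq0$ let $D_n\geq0$ be
$\cG_{n+1}$-measurable and $\gamma_n\geq0$ be $\cG_n$-measurable with
$\EE[D_n^\kappa|\cG_n]\leq\gamma_n^\kappa$. Then
$\|\sum_nD_n\|_\kappa\leq\kappa2^{\kappa-1}\|\sum_n\gamma_n\|_\kappa$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
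Fix $\delta>0$ and put $G_t=\delta+H^*_t$ and $\Gamma=\delta+H^*_{\tau-}$. Define
stopping times by
\[
 \sigma_0=0,\qquad
 \sigma_{n+1}=\inf\{t:G_t\geq2G_{\sigma_n}\}\wedge(\sigma_n+h)\wedge\tau,
\]
and let $\gamma_n=G_{\sigma_n}\ind_{\{\sigma_n<\tau\}}\leq\Gamma$. If
$\sigma_{n+1}<\tau$, then $G_{\sigma_{n+1}}\geq2G_{\sigma_n}$ or
$\sigma_{n+1}=\sigma_n+h$. In either case
\[
 \gamma_n\leq(G_{\sigma_{n+1}}-G_{\sigma_n})+\Gamma\,(\sigma_{n+1}-\sigma_n)/h .
\]
The sum over these $n$ telescopes and is at most $\Gamma+\Gamma\tau/h$. At most one
further $\gamma_n$ is non-zero, and so
\begin{equation}\label{eq:tele}
 \sum_{n\geq0}\gamma_n\leq(2+\tau/h)\,\Gamma .
\end{equation}
Since $\gamma_n\geq\delta$ as long as $\sigma_n<\tau$, this also shows that
$\sigma_n=\tau$ eventually. Therefore
\[
 (H_-\cdot X)^*_\tau\leq\sum_{n\geq0}D_n,\qquad\text{where}\quad
 D_n:=\big((H_-\ind_{(\sigma_n,\sigma_{n+1}]})\cdot X\big)^*_\infty
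\]
is $\cF_{\sigma_{n+1}}$-measurable. For $s\in(\sigma_n,\sigma_{n+1}]$ we have
$|H_{s-}|\leq G_{s-}\leq2\gamma_n$, so Lemma~\ref{lem:piece} gives
$\EE[D_n^\kappa|\cF_{\sigma_n}]\leq(2c(h)\gamma_n)^\kappa$. By Lemma~\ref{lem:sum}
and \eqref{eq:tele},
\[
 \|(H_-\cdot X)^*_\tau\|_\kappa\leq\kappa2^\kappa c(h)\|(2+\tau/h)\Gamma\|_\kappa ,
\]
and \eqref{eq:main} follows as $\delta\downarrow0$. Under Assumption~\ref{ass} the
right-hand side of \eqref{eq:main} is finite, trivially if $\tau$ is bounded and by
H\"older's inequality otherwise. It remains to note that
$\PP_j\leq\PP/\PP(J_0=j)$.
\end{proof}

\subsection{Explicit expressions for the mean}\label{S3b}

Suppose that $\EE_\pi[|X_1|]<\infty$ and $H^*_t\in L^1$. By
Theorem~\ref{thm:main}, the local martingale $H_-\cdot M$ has an integrable
supremum on $[0,t]$. Thus it has mean zero, that is,
\begin{equation}\label{eq:mean}
 \EE[(H_-\cdot X)_t]=\int_0^t\EE[H_s\,b(J_s)]\,\rmd s .
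\end{equation}
The next lemma translates the moment condition and \eqref{eq:mean} into the
language of components. It corresponds to \cite[Lems.~3.1 and 3.11]{BDS} and is
proved in Section~\ref{S5}.

\begin{lem}\label{lem:comp}
Let $(X,J)$ be a MAP on $\RR\times S$ and $\kappa\geq1$.
\begin{enumerate}
\item[(i)] $\EE_\pi[|X_1|^\kappa]<\infty$ if and only if all components of $X$ are
in $L^\kappa$.
\item[(ii)] If $\EE_\pi[|X_1|]<\infty$ and $H$ is adapted and c\`adl\`ag with
$H^*_t\in L^1$, then
\[
 \EE\Big[\big((H_-\bL_-)\cdot X\big)_t+\big(H_-\cdot[X,\bL]\big)_t\Big]
 =\beps[X]\int_0^t\EE[H_s\bL_s]\,\rmd s .
\]
\end{enumerate}
\end{lem}

\section{Application to Markov modulated GOU processes}\label{S4}

Let $V$ be given by \eqref{eq:V} and \eqref{eq:SDE}, with $V_0$ being
$\cF_0$-measurable. As in \cite{BDS} we study the vectors
$\bmu_k(t):=\EE[V_t^k\bL_t]$, so that $\EE[V_t^k]=\bone^\top\bmu_k(t)$. They solve
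a triangular linear system, as is typical of polynomial processes \cite{CKT}. To
state it, put $W^{0,0}=0$, $W^{1,0}=U$, $W^{0,1}=L$, $W^{2,0}=[U,U]$,
$W^{1,1}=[U,L]$, $W^{0,2}=[L,L]$, and
$W^{m,n}_t=\sum_{s\leq t}(\Delta U_s)^m(\Delta L_s)^n$ for $m+n\geq3$. Then It\^o's
formula, with $(V_-(1+\Delta U)+\Delta L)^k$ expanded binomially, reads
\begin{equation}\label{eq:ito}
 V^k=V_0^k+\sum_{n=0}^kV_-^{k-n}\cdot Y^{k,n},\qquad
 Y^{k,n}:=\binom kn\sum_{m=0}^{k-n}\binom{k-n}mW^{m,n}.
\end{equation}
For example, $Y^{1,0}=U$, $Y^{1,1}=L$, $Y^{2,0}=2U+[U,U]$, $Y^{2,1}=2L+2[U,L]$ and
$Y^{2,2}=[L,L]$.

\subsection{Running moments and autocovariances}

\begin{theorem}\label{thm:run}
Let $\kappa\geq1$, $\EE_\pi[|U_1|^\kappa+|L_1|^\kappa]<\infty$ and
$V_0\in L^\kappa$. Then $V^*_t\in L^\kappa$ for all $t$, and for all integers
$0\leq k\leq\kappa$
\begin{equation}\label{eq:ode}
 \bmu_k'=\big(\bQ^\top+\beps[Y^{k,0}]\big)\bmu_k
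 +\sum_{n=1}^k\beps[Y^{k,n}]\,\bmu_{k-n}.
\end{equation}
\end{theorem}

\begin{proof}
Choose $h$ so small that $3\kappa2^\kappa c(h)\leq\frac12$ for the constants of
$U$, and let $\tau_n=h\wedge\inf\{t:|V_t|>n\}$. By \eqref{eq:SDE} and
\eqref{eq:main},
\[
 \|V^*_{\tau_n}\|_\kappa\leq\|V_0\|_\kappa+\|L^*_h\|_\kappa
 +\tfrac12\|V^*_{\tau_n-}\|_\kappa .
\]
As $V^*_{\tau_n-}\leq n\wedge V^*_{\tau_n}$, the last term can be absorbed, and
$n\to\infty$ gives $V^*_h\in L^\kappa$. Restarting at $h,2h,\dots$ proves the first
claim.

Since $[U,U]$ is the bracket of the martingale part of $U$, Lemma~\ref{lem:mart}
and the BDG inequality yield $[U,U]_1^{1/2}\in L^\kappa$, and likewise for $L$. For
$m+n\geq2$ we have $|W^{m,n}|\leq([U,U]+[L,L])^{(m+n)/2}$. So each $(Y^{k,n},J)$
is a MAP with finite mean. Integration by parts and \eqref{eq:ito} give
\[
 V^k\bL=V_0^k\bL_0+V_-^k\cdot\bL+\sum_{n=0}^k
 \Big((V_-^{k-n}\bL_-)\cdot Y^{k,n}+V_-^{k-n}\cdot[Y^{k,n},\bL]\Big).
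\]
The $i$'th entry of $\bL-\bL_0$ is a MAP with drift $j\mapsto q_{ji}$, so by
\eqref{eq:mean} the mean of $(V_-^k\cdot\bL)_t$ is
$\bQ^\top\int_0^t\bmu_k(s)\,\rmd s$. Applying Lemma~\ref{lem:comp}(ii) to the
remaining terms, we obtain the integrated form of \eqref{eq:ode}.
\end{proof}

\begin{remark}
The cases $k=0,1$ of \eqref{eq:ode}, applied from time $s$ on and conditionally on
an event in $\cF_s$, show that for $t\geq s$
\[
 \EE\bigg[\binom{\bL_t}{V_t\bL_t}\,\bigg|\,\cF_s\bigg]
 =\ee^{(t-s)\mathbf K}\binom{\bL_s}{V_s\bL_s},\qquad
 \mathbf K:=\begin{pmatrix}\bQ^\top&0\\ \beps[L]&\bQ^\top+\beps[U]\end{pmatrix}.
\]
For $s=0$ this is the running mean of \cite[Thm.~4.4]{BDS}. If $\kappa\geq2$, taking
covariances with $V_s$ gives the autocovariance formula of \cite[Thm.~4.5]{BDS}.
In those two theorems the moment conditions are placed on $(\xi,\eta)$. We place
them on $(U,L)$ because the formulas involve $\beps[L]$, and the integrability of
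$\Delta L=\ee^{-\Delta\xi}\Delta\eta$ does not follow from that of its two factors.
\end{remark}

\subsection{Moments of the stationary distribution}

The following theorem contains \cite[Cor.~4.7 and Thm.~4.8]{BDS}. It does not
require the upper bounds in conditions (i) and (ii) of that corollary, only the
finiteness of $\bPsi_\xi(-\kappa)$.

\begin{theorem}\label{thm:stat}
Let $\kappa\geq1$. Assume that $\bPsi_\xi(-\kappa)$ exists, that
$\lambda^\xi_{\max}(-\kappa)<0$, and that the components of $L$ are in $L^\kappa$.
Then $(V,J)$ has a unique stationary law, and its first marginal $V_\infty$ has a
finite $\kappa$'th moment. For integers $1\leq k\leq\kappa$ the matrix
$\bPsi_\xi(-k)$ is invertible and equals $\bQ^\top+\beps[Y^{k,0}]$, and
$\EE[V_\infty^k]=\bone^\top\bmu_k$, where
\begin{equation}\label{eq:rec}
 \bmu_0=\bpi,\qquad
 \bmu_k=-\bPsi_\xi(-k)^{-1}\sum_{n=1}^k\beps[Y^{k,n}]\,\bmu_{k-n}.
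\end{equation}
In particular, for $\kappa\geq1$ and $\kappa\geq2$, respectively,
\begin{align*}
 \EE[V_\infty]&=-\bone^\top\big(\bQ^\top+\beps[U]\big)^{-1}\beps[L]\bpi,\\
 \EE[V_\infty^2]&=\bone^\top\big(\bQ^\top+2\beps[U]+\beps[[U,U]]\big)^{-1}\\
 &\qquad\cdot\Big(2\big(\beps[L]+\beps[[U,L]]\big)\big(\bQ^\top+\beps[U]\big)^{-1}
 \beps[L]-\beps[[L,L]]\Big)\bpi .
\end{align*}
\end{theorem}

\begin{proof}
For a L\'evy process, the moments of $|x|^\kappa$ and $\ee^{-\kappa x}$ are finite
exactly when these functions are integrable on $\{|x|>1\}$ with respect to the
L\'evy measure \cite[Thm.~25.3]{Sato}. As $\Delta U=\ee^{-\Delta\xi}-1$, the
existence of $\bPsi_\xi(-\kappa)$ thus puts the components of $U$ in $L^\kappa$.
By Lemma~\ref{lem:comp}(i), Theorem~\ref{thm:run} applies. Moreover,
$a(t):=\max_j\EE_j[\ee^{-\kappa\xi_t}]^{1/\kappa}$ decays exponentially by
\eqref{eq:Psi}.

We use the standard coupling for affine recursions, cf.\ \cite{Bra}. Work under
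$\PP_\pi$, let $(B^s_t)_{t\geq s}$ be the solution of \eqref{eq:SDE} started from
$0$ at time $s$, and let $\rho_t$ be the law of $(B^0_t,J_t)$. Then
$(B^s_{s+t},J_{s+t})$ also has law $\rho_t$. By \eqref{eq:V} and \eqref{eq:MAP},
\begin{equation}\label{eq:couple}
 \|B^0_{s+t}-B^s_{s+t}\|_\kappa=\|\ee^{-(\xi_{s+t}-\xi_s)}B^0_s\|_\kappa
 \leq a(t)\|B^0_s\|_\kappa .
\end{equation}
With $s=1$ this gives
$\|B^0_{t+1}\|_\kappa\leq\|B^0_t\|_\kappa+a(t)\|B^0_1\|_\kappa$, whence
$\sup_s\|B^0_s\|_\kappa<\infty$. Now \eqref{eq:couple} shows that $(\rho_t)$ is
Cauchy as $t\to\infty$ in the Wasserstein metric of order $\kappa$, which is
complete \cite[Thm.~6.18]{Vil}. The limit $\rho$ has a finite $\kappa$'th moment.
It is stationary because $V_t$ is affine in $V_0$, so that the semigroup of
$(V,J)$ preserves bounded continuous functions. It is the only stationary law
because $V_t-B^0_t=\ee^{-\xi_t}V_0\to0$ in probability for every $V_0$.

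For $L=0$ and $V_0=1$ we have $V=\ee^{-\xi}$, and comparing \eqref{eq:ode} with
\eqref{eq:Psi} gives $\bPsi_\xi(-k)=\bQ^\top+\beps[Y^{k,0}]$. By Jensen's
inequality $\EE_j[\ee^{-k\xi_t}]\leq a(t)^k$, so $\ee^{t\bPsi_\xi(-k)}\to0$ and
$\bPsi_\xi(-k)$ is invertible. Finally, if $(V,J)$ is started from $\rho$, then the
left-hand side of \eqref{eq:ode} vanishes, which is \eqref{eq:rec}.
\end{proof}

\section{Proofs of the lemmas in Section~\ref{S3}}\label{S5}

\subsection{The lemmas of Section~\ref{S3a}}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
Choose $a$ with $\PP_i(X^*_1\leq a)\geq\frac12$ for all $i$. Applying
\eqref{eq:MAP} at the first time in $[0,1]$ at which $|X|$ exceeds $x+a$, we get
\[
 \PP_j(X^*_1>x+a)\leq2\,\PP_j(|X_1|\geq x),\qquad x>0.
\]
So $\EE_j[(X^*_1)^\kappa]<\infty$, and \eqref{eq:MAP} at integer times extends this
to every $X^*_t$.

The vector $m(t)=(\EE_j[X_t])_{j\in S}$ is therefore locally bounded and
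right-continuous, and \eqref{eq:MAP} gives $m(s+t)=m(s)+\ee^{s\bQ}m(t)$.
Integrating over $t\in[0,1]$ yields
$m(s)=\int_s^{s+1}m(r)\,\rmd r-\ee^{s\bQ}\int_0^1m(r)\,\rmd r$, so $m$ is continuous
and then continuously differentiable. Differentiating the first identity at $t=0$
we find $m'(s)=\ee^{s\bQ}b$ with $b=m'(0)$, i.e.\ $\EE_j[M_t]=0$ for all $j$ and
$t$. Hence $\EE[M_{s+t}-M_s|\cF_s]=\EE_{J_s}[M_t]=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:piece}]
For $A\in\cF_\sigma$ apply \eqref{eq:BDG} to $N=(\ind_AK)\cdot M$ and
$\widetilde N=(\ind_A\gamma\ind_{(\sigma,\sigma+h]})\cdot M$, and then use
\eqref{eq:MAP}:
\[
 \EE\big[\ind_A((K\cdot M)^*_\infty)^\kappa\big]
 \leq C_\kappa^\kappa\,\EE\Big[\ind_A\gamma^\kappa
 \sup_{t\leq h}|M_{\sigma+t}-M_\sigma|^\kappa\Big]
 \leq C_\kappa^\kappa\max_j\EE_j[(M^*_h)^\kappa]\;\EE[\ind_A\gamma^\kappa].
\]
Since $|K\cdot X-K\cdot M|\leq\gamma h\max_j|b(j)|$, the claim follows from the
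conditional Minkowski inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Put $R=\sum_n\gamma_n$ and $\Sigma_n=D_0+\dots+D_{n-1}$. We may assume
$r:=\|R\|_\kappa<\infty$, and then $s:=\|\Sigma_N\|_\kappa<\infty$ for each fixed
$N$. By the conditional Minkowski inequality and convexity,
\[
 \EE[\Sigma_{n+1}^\kappa|\cG_n]\leq(\Sigma_n+\gamma_n)^\kappa
 \leq\Sigma_n^\kappa+\kappa\gamma_n(\Sigma_n+\gamma_n)^{\kappa-1}.
\]
Taking expectations, summing over $n<N$ and using H\"older's inequality, we obtain
\[
 s^\kappa\leq\kappa\,\EE[R(\Sigma_N+R)^{\kappa-1}]\leq\kappa r(s+r)^{\kappa-1}.
\]
Thus either $s\leq r$, or $s^\kappa\leq\kappa r(2s)^{\kappa-1}$. In both cases
$s\leq\kappa2^{\kappa-1}r$, and we let $N\to\infty$.
\end{proof}

\subsection{The lemma of Section~\ref{S3b}}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $T_1$ be the first switching time of $J$ and $N_1$ the number of switches in
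$[0,1]$.

(i) Under $\PP_j$ we have $|X_1^{(j)}|\leq X^*_1$ on $\{T_1>1\}$, and
$|Z^{ji}|\leq2X^*_1$ on $\{T_1\leq1,J_{T_1}=i\}$. These events are independent of
the respective components and have positive probability (the second one if
$q_{ji}>0$). So Lemma~\ref{lem:mart} gives necessity. Conversely, given $J$, the
variable $X_1$ is a sum of at most $2N_1+1$ terms, each an additional jump or a
L\'evy increment over a time of at most $1$. Their $L^\kappa$-norms are uniformly
bounded, by Lemma~\ref{lem:mart} with $|S|=1$. Minkowski's inequality gives
sufficiency, as $N_1$ is stochastically dominated by a Poisson variable.

(ii) Let $T=T_1\wedge1$. Optional stopping gives $\EE_j[X_T]=b(j)\EE_j[T]$. On the
other hand $\PP_j(T_1\leq1,J_{T_1}=i)=q_{ji}\EE_j[T]$ for $i\neq j$, so that
evaluating $\EE_j[X_T]$ through the components shows
\begin{equation}\label{eq:b}
 b(j)=\EE[X_1^{(j)}]+\sum_{i\neq j}q_{ji}\EE[Z^{ji}].
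\end{equation}
For fixed $i$, the process $X^i:=\ind_{\{J_-=i\}}\cdot X+[X,\ind_{\{J=i\}}]$ retains
exactly the L\'evy motion of $X$ in state $i$ and the additional jumps into state
$i$. It is therefore a MAP, with finite mean by (i), and by \eqref{eq:b} its drift
is $j\mapsto\beps[X]_{ij}$. Now \eqref{eq:mean} for $X^i$ is the $i$'th entry of the
assertion.
\end{proof}

\end{document}
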